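\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Apparent quantum saturation of classical excitons in Cu$_2$O}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We explain why orthoexcitons in Cu$_2$O can emit like a nearly saturated Bose gas while being far too dilute for quantum statistics. We extend the adiabatic model of this gas to include diffusion and the attenuation of the laser, and prove that the gas is classical at every point. For quasi-steady pumping we then prove that the Bose distribution with the same mean energy and width as the depth-integrated spectrum has $0.006<-\mu/k_BT<0.29$, although the true value is close to 5. The bounds hold in the adiabatic limit for every laser power, absorption length and diffusion constant, and for all values of the rate coefficients. The observed value is about 0.1. For weak and for strong diffusion we obtain the line shape in closed form and find it independent of the laser power. The same effect occurs in two dimensions.
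\end{abstract}

\maketitle

\section{Introduction}

Excitons in Cu$_2$O have been studied for more than forty years as candidates for Bose-Einstein condensation \cite{SK}. A condensate of trapped paraexcitons has now been reported at sub-Kelvin temperatures \cite{Morita}. The older experiments, in which an intense laser excites the surface of the crystal, have left a puzzle behind.

The phonon-assisted luminescence of the orthoexcitons gives the distribution of their kinetic energy $E$. Under strong excitation it is well fitted by
\begin{equation}
I(E)\propto\frac{E^{1/2}}{e^{\alpha+E/k_BT}-1},\qquad \alpha=-\frac{\mu}{k_BT},
\label{bose}
\end{equation}
and the fitted $\alpha$ stays near 0.1 while the density changes by more than a factor of ten \cite{SWM,SK}. This is known as quantum saturation. Taken literally, it places the gas just below the critical density for condensation,
\begin{equation}
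n_c(T)\approx3.3\times10^{16}\,(T/{\rm K})^{3/2}\ {\rm cm}^{-3}.
\label{nc}
\end{equation}
Measurements of the brightness and the volume of the gas, however, give densities that are lower by two orders of magnitude or more \cite{OOW}.

Kavoulakis \cite{K} accounted for the low densities with a model of a uniform gas, building on Refs.~\cite{KBW,KM}. In that model two-body heating and acoustic-phonon cooling hold the orthoexcitons on an adiabat, $n\propto T^{3/2}$, deep in the classical regime. The spectrum of such a gas is Maxwellian, in conflict with the observations. Reference \cite{K} leaves this conflict as an open question.

The closest earlier answer is that of O'Hara and Wolfe \cite{OW}, and the idea of a nonuniform classical gas is theirs. They modeled such a gas numerically and obtained Bose-like spectra for particular values of the parameters. That does not explain why $\alpha$ is always small, or why it hardly changes. Snoke and Kavoulakis \cite{SK} associate the invariance of the spectrum with a scaling law, and point out that the numerical model seems to need fortuitous relations among its ingredients to reproduce it. Later work still treats the matter as unresolved \cite{Steinhauer}.

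Here we show that no such relations are needed. We prove that the classical behavior found in Ref.~\cite{K} holds point by point in a nonuniform gas, and that the same adiabat confines the fitted $\alpha$ to a narrow range near zero. The limits of this range are pure numbers. As in Ref.~\cite{K}, we assume that the excitons have a well-defined temperature, but we require this only locally.

Section II introduces the model and establishes the local adiabat. Section III contains the bounds on the fitted chemical potential. In Sec.~IV we give explicit line shapes and propose a test, and in Sec.~V we turn to two dimensions. The properties of the density profile on which the bounds rest are proved in Sec.~VI. Section VII deals with corrections, and Sec.~VIII is a summary.

\section{Local adiabatic behavior of the orthoexcitons}

Let $n({\bf r},t)$ and $T({\bf r},t)$ be the density and the temperature of the orthoexcitons, and let $u=3nk_BT/2$. Per exciton, the two-body decay rate is $cn$, the heating rate is $an$, and the cooling rate is $bT^{3/2}(1-T_l/T)$, with $T_l$ the lattice temperature. For the conversion of two orthoexcitons into two paraexcitons \cite{K},
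\begin{gather}
c\approx5\times10^{-16}\ {\rm cm^3/ns},\qquad a/c=\Delta E\approx12\ {\rm meV},\nonumber\\
b\approx0.56\ {\rm meV\,ns^{-1}\,K^{-3/2}}.
\label{abc}
\end{gather}

We add transport as follows. In a cold lattice, hot excitons lose momentum by spontaneous emission of acoustic phonons. The density of final states and the squared matrix element each scale as $E^{1/2}$, so the momentum relaxation time $\tau_m$ scales as $1/E$. The diffusion constant $D=2E\tau_m/3m$, where $m$ is the exciton mass, is then independent of energy. Particles and energy thus diffuse with the same $D$, and our model is
\begin{align}
\partial_tn={}&D\nabla^2n+G-cn^2,\label{n}\\
\partial_tu={}&D\nabla^2u+\epsilon G-cnu+an^2\nonumber\\
&-bnT^{3/2}(1-T_l/T).\label{u}
\end{align}
Here $G({\bf r},t)\geq0$ is the generation rate, and $\epsilon$ is the energy that a new exciton brings to the gas. There is no flux through the surface.

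Spin-independent Auger decay leads to equations of the same form for the total exciton density, with different $a$ and $c$ \cite{SK}. The bounds of Sec.~III therefore hold whichever of these two mechanisms dominates.

The adiabat of Ref.~\cite{K} is
\begin{equation}
T_*(n)=(an/b)^{2/3}.
\label{adiabat}
\end{equation}
The entropy per exciton, measured from this line in units of $k_B$, is $s=\frac32\ln(T/T_*)$. Up to a constant, $s=\frac32\ln u-\frac52\ln n$. For $L=\partial_t-D\nabla^2$ one has $L\ln u=(Lu)/u+D|\nabla\ln u|^2$, and likewise for $n$. Equations (\ref{n}) and (\ref{u}) then give
\begin{multline}
Ls-\frac{2D}{3}\nabla s\cdot\nabla(s+5\ln n)\\
=\frac{an}{k_BT}\left[1-e^s\left(1-\frac{T_l}{T}\right)\right]+cn\\
+\frac{5D}{3}|\nabla\ln n|^2+\frac Gn\left(\frac{\epsilon}{k_BT}-\frac52\right).
\label{s}
\end{multline}

Suppose that the pump does not lower the entropy per particle, i.e., $\epsilon\geq5k_BT/2$. The right side of Eq.~(\ref{s}) is then positive wherever $s\leq0$. The left side cannot be positive where $s$ reaches a new minimum, in the bulk or on a no-flux boundary \cite{PW}. Hence a smooth solution in a finite crystal that starts with $s\geq0$ keeps $s\geq0$. For any pump profile in space and time,
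\begin{equation}
n\leq(b/a)\,T^{3/2}\approx2.8\times10^{-3}\,n_c(T)
\label{classical}
\end{equation}
at every point. The true local $\alpha$ is at least 4.9, which justifies the use of classical statistics.

We now specialize to the long-pulse experiments. The crystal fills $x>0$, and the beam is wide and has absorption length $d$. The density follows the laser quasi-statically, so that
\begin{equation}
Dn''=cn^2-G_0e^{-x/d},\qquad n'(0)=n(\infty)=0.
\label{profile}
\end{equation}
Following Ref.~\cite{K}, we neglect $T_l$ and the entropy supplied by the pump; the latter means $\epsilon=5k_BT/2$. We impose $s\to0$ at large depth. A negative minimum of $s$ is excluded as before. At a positive maximum the left side of Eq.~(\ref{s}) is nonnegative. We show in Sec.~VI that $D(n'/n)^2<2cn/3$, so at that point $a(e^s-1)/k_BT\leq19c/9$. It follows that everywhere
\begin{equation}
1\leq\left(\frac{T}{T_*}\right)^{3/2}\leq1+\frac{19}{9}\,\frac{k_BT_{\max}}{\Delta E},
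\label{twosided}
\end{equation}
where $T_{\max}$ is the highest temperature in the gas.

Thus each layer of the gas lies on the adiabat (\ref{adiabat}), with a relative error of order $k_BT_{\max}/\Delta E$ for any $D$. We call $T=T_*(n)$ the adiabatic limit. We use it below and return to the corrections in Sec.~VII.

\section{Apparent quantum degeneracy of the orthoexcitons}

The detector collects light from all depths, and so it records a sum of Maxwellians,
\begin{equation}
I(E)\propto E^{1/2}\int_0^\infty dx\,\frac{n}{T^{3/2}}\,e^{-E/k_BT}.
\label{spectrum}
\end{equation}
On an adiabat $n/T^{3/2}$ is constant. Each cold, dilute layer therefore contributes as much at $E\to0$ as a hot, dense one. A saturated Bose gas has the same structure, since
\begin{equation}
\frac1{e^{E/k_BT}-1}=\sum_{j\geq1}e^{-jE/k_BT}
\end{equation}
is a sum of Maxwellians with equal amplitudes and decreasing temperatures $T/j$. This is the origin of the effect.

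To make the argument quantitative, we define the fitted parameters $\alpha_f$ and $T_f$ by requiring Eq.~(\ref{bose}) to have the same area, mean and variance as the actual spectrum. Then $\alpha_f$ depends only on
\begin{equation}
R=\frac35\,\frac{\overline{E^2}}{(\overline E)^2},
\end{equation}
where the bars denote averages over the spectrum. A Maxwellian has $R=1$. For Eq.~(\ref{bose}),
\begin{equation}
R=R_B(\alpha)=\frac{g_{3/2}\,g_{7/2}}{g_{5/2}^2},\qquad g_\nu=\sum_{j\geq1}\frac{e^{-j\alpha}}{j^\nu}.
\label{RB}
\end{equation}

The fit is unique because $R_B$ is strictly decreasing. To see this, put $w=e^{-\alpha-t}$ and $d\lambda=t^{\nu-1}dt/\Gamma(\nu)$ for $t>0$. The integrals of $w/(1-w)$, $w/(1-w)^2$ and $2w/(1-w)^3$ with respect to $\lambda$ are $g_\nu$, $g_{\nu-1}$ and $g_{\nu-1}+g_{\nu-2}$. The Schwarz inequality gives $g_\nu(g_{\nu-1}+g_{\nu-2})\geq2g_{\nu-1}^2$. Therefore
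\begin{align}
-\frac{d}{d\alpha}\ln\frac{g_{\nu-1}g_{\nu+1}}{g_\nu^2}
&=\frac{g_{\nu-2}}{g_{\nu-1}}+\frac{g_\nu}{g_{\nu+1}}-\frac{2g_{\nu-1}}{g_\nu}\nonumber\\
&\geq\frac{g_\nu}{g_{\nu+1}}-1>0,
\label{mono}
\end{align}
and $\nu=5/2$ is the case we need. From the expansion \cite{Robinson}
\begin{equation}
g_\nu=\Gamma(1-\nu)\alpha^{\nu-1}+\sum_{j\geq0}\zeta(\nu-j)\frac{(-\alpha)^j}{j!}
\end{equation}
one finds $R_B(0)=1.636$, $R_B(0.006)=1.491$ and $R_B(0.29)=1.138$.

For the classical spectrum (\ref{spectrum}), $\overline E=\frac32k_B\langle T\rangle$ and $\overline{E^2}=\frac{15}4k_B^2\langle T^2\rangle$, where the brackets denote averages with weight $n\,dx$. Since $T\propto n^{2/3}$,
\begin{equation}
R=\frac{\langle T^2\rangle}{\langle T\rangle^2}=\frac{M_1M_{7/3}}{M_{5/3}^2},\qquad M_p=\int_0^\infty n^p\,dx.
\label{R}
\end{equation}
The constants $a$ and $b$ have dropped out, together with the height and the width of the profile. Only its shape matters, and Eq.~(\ref{profile}) leaves little freedom in the shape. We prove in Sec.~VI that, for all positive $c$, $D$, $d$ and $G_0$,
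\begin{equation}
R_s\leq R\leq\frac{49}{33}\approx1.485,
\label{Rbounds}
\end{equation}
where
\begin{equation}
R_s=\frac{\sqrt\pi\,\Gamma(7/6)\,\Gamma(4/3)^2}{\Gamma(5/3)\,\Gamma(5/6)^2}\approx1.140.
\label{Rs}
\end{equation}
With the values of $R_B$ given above, this yields our main result,
\begin{equation}
\boxed{0.006<\alpha_f<0.29.}
\label{main}
\end{equation}

An observer who assumes a uniform gas infers the density $n_f=n_c(T_f)\,g_{3/2}/\zeta(3/2)$, with $g_{3/2}$ evaluated at $\alpha_f$. By Eq.~(\ref{main}),
\begin{equation}
0.42<n_f/n_c(T_f)<0.90
\end{equation}
at every laser power. The inferred trajectory follows the phase boundary and never crosses it, which is the phenomenon of quantum saturation. By Eq.~(\ref{classical}), this trajectory lies above the true adiabat by a factor between 150 and 320. This is the size of the discrepancy between the spectroscopic and the calibrated densities \cite{OOW,K}. Paraexciton densities obtained from $n_f$ and an intensity ratio \cite{LW,KBW} inherit the overestimate.

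The upper bound on $\alpha_f$ survives further averaging. Suppose that the detector adds signals from columns with different $G_0$, because the beam intensity varies slowly in space or in time. Each column has $M_1M_{7/3}\geq R_sM_{5/3}^2$. For any nonnegative weights in the sums, the Schwarz inequality gives
\begin{align}
\sum M_1\sum M_{7/3}&\geq\Big(\sum\sqrt{M_1M_{7/3}}\Big)^2\nonumber\\
&\geq R_s\Big(\sum M_{5/3}\Big)^2.
\end{align}
Hence $\alpha_f<0.29$ for any such beam profile, aperture and time gate. If the averaging raises $R$ above $R_B(0)$, the fit returns $\alpha_f=0$ and a spurious condensate.

\section{Luminescence spectrum: Probing the local distribution}

The shape of the profile depends on the single parameter $f_0=cG_0d^4/D^2$. At both ends of its range the spectrum has a closed form. We write $T_0$ for the surface temperature, set $y=E/k_BT_0$, and normalize $I(y)$ to unit area.

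When diffusion is negligible ($f_0\to\infty$), the density is $n=(G_0/c)^{1/2}e^{-x/2d}$, and $T=T_0e^{-x/3d}$. Equation (\ref{spectrum}) becomes
\begin{equation}
I(y)=\frac3{\sqrt\pi}\,y^{1/2}E_1(y),
\label{weak}
\end{equation}
with $E_1$ the exponential integral. Here $M_p\propto n(0)^p/p$, so that
\begin{equation}
R=\frac{25}{21},\qquad\alpha_f\approx0.171,\qquad T_f\approx0.803\,T_0.
\end{equation}
This result also holds with several exciton species, with any combination of two-body processes, and with a fixed heat input per absorbed photon. In a steady state all densities then scale as $G^{1/2}$, and the temperature still scales as $G^{1/3}$.

For a Gaussian beam, each lateral direction that is integrated over multiplies $M_p$ by a factor proportional to $p^{-1/2}$. This gives $\alpha_f\approx0.060$ for a narrow slit and $\alpha_f\approx0.017$ for the whole spot.

In the opposite limit ($f_0\to0$) the laser acts as a surface source of strength $J=G_0d$. Then
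\begin{equation}
n=\frac{6D}{c\,(x+x_0)^2},\qquad x_0^3=\frac{12D^2}{cJ},
\end{equation}
and
\begin{equation}
I(y)=\frac3{2\sqrt\pi}\,y^{-1/4}\,\Gamma(3/4,y),
\label{strong}
\end{equation}
with $\Gamma(3/4,y)$ the incomplete gamma function. Now $M_p\propto n(0)^p/(2p-1)$, so that
\begin{equation}
R=\frac{49}{33},\qquad\alpha_f\approx0.0066,\qquad T_f\approx0.755\,T_0.
\end{equation}
This limit attains the upper bound in Eq.~(\ref{Rbounds}).

\begin{table}[t]
\caption{The classical line shapes (\ref{weak}) and (\ref{strong}), each followed by its Bose fit. The column MB is the Maxwellian with the same mean energy as Eq.~(\ref{weak}). All curves have unit area.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{l|lll|ll}
$y$&Eq.~(\ref{weak})&Bose&MB&Eq.~(\ref{strong})&Bose\\ \hline
0.05&0.934&0.958&0.50&1.95&2.18\\
0.1&0.976&1.035&0.65&1.50&1.56\\
0.2&0.925&0.964&0.78&1.09&1.06\\
0.5&0.670&0.657&0.75&0.582&0.548\\
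1&0.371&0.360&0.46&0.270&0.265\\
2&0.117&0.120&0.12&0.074&0.079\\
3&0.038&0.040&0.028&0.023&0.024\\
5&0.0043&0.0042&0.0013&0.0024&0.0022\\
\end{tabular}
\end{ruledtabular}
\end{table}

In both limits the laser power enters the shape only through $T_0$, which scales as $G_0^{1/3}$ and as $G_0^{4/9}$, respectively. Spectra at different powers therefore coincide when the energy axis is rescaled, which is the observed invariance \cite{SK}.

The resemblance to a Bose distribution goes beyond the fitted moments. At the points of Table \ref{tab}, which span more than two decades in intensity, the curves differ from their fits by at most about 6\% in the first case and 13\% in the second. The differences are larger for $y<0.05$, where Eq.~(\ref{strong}) has an integrable singularity.

The theory can be tested by modulating the laser power. In both limits a change of power only shifts the profile along $x$, adding or removing a layer at the surface. The unnormalized spectrum from the center of the spot thus obeys
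\begin{equation}
\frac{\partial I(E)}{\partial G_0}\propto E^{1/2}e^{-E/k_BT_0}.
\label{test}
\end{equation}
The difference between two Bose-like spectra at neighboring powers should be a single Maxwellian, with a temperature of $1.24\,T_f$ for weak diffusion and $1.33\,T_f$ for strong diffusion. Such a measurement would check the assumption of local equilibrium. A similar subtraction is used in strong-field physics to undo the average over the focal volume \cite{Wang}.

\section{Excitons in two dimensions}

For a two-dimensional gas of surface density $\sigma$, the adiabat of Ref.~\cite{K} is $\sigma\propto T$. Consider a Gaussian spot that is wide enough for diffusion to be negligible. Then $\sigma$ and $T$ are Gaussian functions of the radius, and the element of area is proportional to $|dT|/T$. The density of states is constant, and hence
\begin{equation}
I(y)=E_1(y).
\end{equation}
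This spectrum has $\overline{E^2}/2(\overline E)^2=4/3$. For an ideal Bose gas the same ratio is $g_1g_3/g_2^2$, which is monotonic by Eq.~(\ref{mono}) with $\nu=2$. Equating the two gives $\alpha_f\approx0.16$ at every power. A classical gas in a quantum well that follows this adiabat would therefore also appear degenerate.

\section{Diffusion and two-body decay}

We now prove Eq.~(\ref{Rbounds}). With $x$ in units of $d$ and $n$ in units of $D/cd^2$, Eq.~(\ref{profile}) reads
\begin{equation}
n''=n^2-f,\qquad f=f_0e^{-x}.
\label{ode}
\end{equation}
A positive solution with $n'(0)=n(\infty)=0$ exists, since zero is a subsolution and $A/(1+x)^2$ is a supersolution for large $A$. It is unique by the maximum principle. The integrals in Eq.~(\ref{R}) are thus finite. Also $n'\to0$ at infinity, because $n$ and $n''$ do.

\subsection{Slope and convexity of the profile}

Differentiating Eq.~(\ref{ode}) gives $(n')''=2nn'+f$. Thus $n'$ has no nonnegative interior maximum, and $n'<0$ for $x>0$. Next, $h=n'+n/2$ satisfies
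\begin{equation}
h''+\tfrac12h'-2nh=\tfrac14n'<0,
\end{equation}
with $h(0)>0$ and $h(\infty)=0$. It has no nonpositive interior minimum, so $h>0$. Equation (\ref{ode}) also gives, for $x>0$,
\begin{align}
\left(n^3-\tfrac32n'^2\right)'&=3fn'<0,\label{first}\\
\left(\tfrac32n'^2-n^3+fn\right)'&=-2fh<0.\label{second}
\end{align}
Both expressions in parentheses vanish at infinity, so both are positive. For $\psi=-n'/n$ and $x>0$ we have therefore shown
\begin{equation}
0<\psi<\tfrac12,\qquad\psi^2<\tfrac23n.
\label{psi}
\end{equation}
The last inequality is the one used in Sec.~II. It also implies $\psi(\infty)=0$. From Eq.~(\ref{second}),
\begin{equation}
(n^{-1/2})''=\tfrac12n^{-5/2}\left(\tfrac32n'^2-n^3+fn\right)>0,
\label{convex}
\end{equation}
so $n^{-1/2}$ is convex.

We need two more facts about $\psi$. It obeys $\psi'=\psi^2-n+f/n$. Differentiating and eliminating $f$, we find
\begin{align}
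\psi''&=(3\psi-1)\psi'-B,\label{psi2}\\
B&=(1-2\psi)n-(1-\psi)\psi^2,\\
B'&=-(2n+2\psi-3\psi^2)\psi'-(1-2\psi)\psi n.
\end{align}
By Eq.~(\ref{psi}), $B'<0$ wherever $\psi'>0$.

The first fact is that $\psi$ has a single maximum. Let $(x_a,x_m)$ be a maximal interval on which $\psi'>0$. Such an interval exists because $\psi(0)=0$ and $\psi>0$ for $x>0$. It is bounded because $\psi(\infty)=0$. At $x_m$ we have $\psi'=0$ and $\psi''\leq0$, so $B(x_m)\geq0$, and hence $B>0$ on $[x_a,x_m)$. If $x_a$ were positive, we would have $\psi'(x_a)=0$ and $\psi''(x_a)=-B<0$, which contradicts $\psi'>0$ to the right of $x_a$. Thus $x_a=0$, and $\psi'\leq0$ for all $x\geq x_m$.

The second fact is that $H=\psi'+\psi^2$ does not increase on $[0,x_m]$. Let $Z=-H'=B-(5\psi-1)\psi'$. Using $\psi''=-Z-2\psi\psi'$, we obtain
\begin{multline}
Z'-(5\psi-1)Z=-(2n+4\psi-13\psi^2)\psi'\\
-5\psi'^2-(1-2\psi)\psi n.
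\label{Z}
\end{multline}
The sign of the first term follows from the identity
\begin{multline}
(1-2\psi)(2n+4\psi-13\psi^2)\\
=2B+\psi\,(4-19\psi+24\psi^2).
\end{multline}
The quadratic on the right is positive, since $19^2<4\cdot4\cdot24$, and $B\geq0$ on $[0,x_m]$. The right side of Eq.~(\ref{Z}) is therefore nonpositive on that interval. Thus $Z\exp[-\int_0^x(5\psi-1)dx]$ does not increase there. Since $Z(x_m)=B(x_m)\geq0$, we conclude that $Z\geq0$ on $[0,x_m]$.

\subsection{Comparison of moments}

We compare profiles by counting their crossings, which is a standard method \cite{KN}. Let $\phi$ and $\chi$ be continuous functions on $x\geq0$ that decrease strictly to zero and have the same finite $M_1$ and $M_{7/3}$. {\it If the set on which $\phi>\chi$ is an interval, then $R[\phi]\leq R[\chi]$.}

If the set is empty, equality of $M_1$ forces $\phi=\chi$. Otherwise let $t_1>t_2\geq0$ be the values of $\phi$ at the ends of the interval, with $t_2=0$ if it is unbounded. Define $P$ by $P(0)=0$ and
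\begin{equation}
P'(t)=(t_1^{2/3}-t^{2/3})(t^{2/3}-t_2^{2/3}).
\end{equation}
The function $P$ increases on $[t_2,t_1]$ and decreases elsewhere. Inside the interval $t_2\leq\chi<\phi\leq t_1$. To its left $t_1\leq\phi\leq\chi$, and to its right $\phi\leq\chi\leq t_2$. In all three cases $P(\phi)\geq P(\chi)$. Now $P$ is a combination of $t$, $t^{5/3}$ and $t^{7/3}$, with a positive coefficient of $t^{5/3}$. Integration over $x$ gives $M_{5/3}[\phi]\geq M_{5/3}[\chi]$, which proves the statement.

For the upper bound, take $\phi=n$ and $\chi=A/(1+kx)^2$, with $A$ and $k$ chosen to match $M_1$ and $M_{7/3}$. The condition $n>\chi$ says that the convex function $n^{-1/2}$ lies below a straight line, so it holds on an interval. Hence $R[n]\leq R[\chi]=49/33$. Given Eq.~(\ref{convex}), this step is also a case of a known inequality for convex measures \cite{FLM}.

For the lower bound, take $\chi=n$ and $\phi=A/\cosh kx$, again matching $M_1$ and $M_{7/3}$. Let
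\begin{equation}
q=[\ln(\phi/n)]'=\psi-k\tanh kx.
\end{equation}
Then $q(0)=0$ and $q'+(\psi+k\tanh kx)\,q=H-k^2$, or
\begin{equation}
\left(\frac{q}{n\phi}\right)'=\frac{H-k^2}{n\phi}.
\end{equation}
On $[0,x_m]$, $H$ does not increase, so $q$ can change sign only from positive to negative. Beyond $x_m$, $q$ is decreasing, so the same is true on the whole half line. Thus $\phi/n$ first rises and then falls, where either stage may be absent, and $\phi>n$ holds on an interval. Hence $R[n]\geq R[\phi]$. Finally,
\begin{equation}
\int_0^\infty\frac{dx}{\cosh^px}=\frac{\sqrt\pi}{2}\,\frac{\Gamma(p/2)}{\Gamma[(p+1)/2]}
\end{equation}
gives $R[\phi]=R_s$. This completes the proof of Eq.~(\ref{Rbounds}). We do not claim that $R_s$ is the best possible lower bound.

\section{Corrections to the adiabatic limit}

We examine three corrections, one at a time.

The first is the departure from the adiabat allowed by Eq.~(\ref{twosided}). Write $R=1/\cos^2\theta$. By the first equality in Eq.~(\ref{R}), $\theta$ is the angle between $T(x)$ and a constant function, in the scalar product with weight $n\,dx$. The weight does not depend on $T$. If $1\leq T/T_*\leq\Lambda$, then $T$ differs from $(1+\Lambda)T_*/2$ by a relative amount of at most $(\Lambda-1)/(\Lambda+1)$. The triangle inequality for angles gives
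\begin{equation}
|\theta-\theta_*|\leq\arcsin\frac{\Lambda-1}{\Lambda+1},
\end{equation}
where $\theta_*\geq20.5^\circ$ is the adiabatic value. For $T_{\max}=20$ K and $\Delta E=12$ meV the right side is below $5.1^\circ$. Even in the worst case, then, $R>1.07$ and $\alpha_f<0.7$. This estimate becomes weak at higher temperatures.

Without diffusion the correction has a definite sign. Equation (\ref{s}) gives $e^s=1+k_BT/\Delta E$, so $T/T_*$ increases with $T_*$. This increases the relative spread of $T$ and lowers $\alpha_f$.

The second correction comes from the lattice temperature. The local balance becomes $T^{1/3}(T-T_l)^{2/3}=T_*$. By the inequality between arithmetic and geometric means, $2T_l/3\leq T-T_*\leq T_l$ and $0\leq dT/dT_*\leq1$. If $\delta T_*$ is the standard deviation of $T_*$, it follows that
\begin{equation}
\frac{\delta T_*-T_l/6}{\langle T_*\rangle+T_l}\leq\sqrt{R-1}\leq\frac{\delta T_*}{\langle T_*\rangle+2T_l/3}.
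\end{equation}
For $\langle T_*\rangle=30$ K and $T_l=2$ K, $\sqrt{R-1}$ is reduced by less than 10\%. A warm lattice, on the other hand, drives $R$ toward its Maxwellian value. This is the trend observed when the crystal is heated at fixed excitation \cite{OOW,SK}.

The third correction is one-body decay, which adds $n/\tau$ to the right side of Eq.~(\ref{profile}). Phonon-assisted conversion to paraexcitons gives $\tau\approx3$ ns at 2 K \cite{Jang}. We keep $T=T_*(n)$ and define $\ell=\ln[n(0)/n]$ and $\rho=dx/d\ell$. Suppose that $e^{\kappa\ell}\rho$ does not decrease, for some $\kappa\geq0$. Integration by parts gives
\begin{equation}
\frac{(p+\kappa)M_p}{n(0)^p}=\rho(0)+\int_0^\infty e^{-(p+\kappa)\ell}\,d(e^{\kappa\ell}\rho).
\end{equation}
The right side is the Laplace transform of a positive measure, so by the Schwarz inequality
\begin{equation}
R\geq\frac{(5/3+\kappa)^2}{(1+\kappa)(7/3+\kappa)}.
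\end{equation}

For a surface source, $\rho^2=D/(2cn/3+1/\tau)$ increases with $\ell$. We may take $\kappa=0$, and $R\geq25/21$. Without diffusion, $\rho=d\,(2v+1)/(v+1)$ with $v=c\tau n$, and
\begin{equation}
-\frac{d\ln\rho}{d\ell}=\frac{v}{(2v+1)(v+1)}\leq3-2\sqrt2.
\end{equation}
Taking $\kappa=3-2\sqrt2$ gives $R>1.15$. In both limits, therefore, $\alpha_f<0.29$ for every $\tau$. We have not proved this for finite $\tau$ at intermediate diffusion.

\section{Summary}

We have extended the adiabatic model of orthoexcitons in Cu$_2$O to a nonuniform gas. The gas is classical at every point, for any pump that does not lower its entropy per particle. Under quasi-steady surface excitation, and in the adiabatic limit, its spectrum is nevertheless fitted by a Bose distribution with $0.006<-\mu/k_BT<0.29$, whatever the parameters. The small fitted chemical potential, the invariance of the line shape and the hundredfold overestimate of the density all follow from one adiabat. Within this model, that answers the question left open in Ref.~\cite{K}.

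Local thermal equilibrium and a cooling rate dominated by acoustic phonons remain assumptions, and Eq.~(\ref{test}) offers a test of the first. Our fit is defined by moments, so a least-squares fit may give somewhat different numbers. The bounds on the fit do not cover picosecond pulses, microcrystals \cite{Steinhauer}, or trapped paraexcitons at sub-Kelvin temperatures \cite{Morita}.

\end{document}
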